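\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Vanishing results for Hodge numbers]{Vanishing results for Hodge numbers and $n$-positive K\"ahler curvature operators}
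\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $h^{n-1,1}=0$ on closed K\"ahler manifolds of complex dimension $n\geq 3$ with $(n-1)^2$-positive K\"ahler curvature operator. This asymptotically doubles a bound of Wink and is sharp to leading order. For $n\geq 16$ we also prove Wink's conjecture that $n$-positivity forces the real cohomology ring of $\CP^n$. In the remaining dimensions, $(n-\frac32)$-positivity suffices.
\end{abstract}

\maketitle

\section*{Introduction}

The Bochner technique turns positivity of curvature into vanishing of cohomology. On a closed K\"ahler manifold, positive Ricci curvature rules out holomorphic forms by Bochner's theorem \cite{Boc}. Ogiue and Tachibana \cite{OT} showed that a positive K\"ahler curvature operator leaves only the cohomology of complex projective space. It is natural to ask how many negative eigenvalues can be allowed.

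Let $(M,g)$ be a closed connected K\"ahler manifold of complex dimension $n$. Its K\"ahler curvature operator $\cR$ is the restriction of the curvature operator to $\Lambda^{1,1}_{\mathbb R}TM\cong\mathfrak u(n)$. If $\lambda_1\leq\dots\leq\lambda_{n^2}$ are the eigenvalues of $\cR$, put
\[
\Sigma_k=\lambda_1+\dots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}.
\]
Then $\cR$ is \emph{$k$-positive} if $\Sigma_k>0$ and \emph{$k$-nonnegative} if $\Sigma_k\geq0$. Both conditions become weaker as $k$ grows.

Petersen and Wink \cite{PW} proved that primitive harmonic $(p,q)$-forms vanish if $\cR$ is $\bigl(n+1-\frac{p^2+q^2}{p+q}\bigr)$-positive. In particular, $(3-\frac2n)$-positivity makes $M$ a real cohomology $\CP^n$. Results of this type for the Calabi curvature operator are due to Broder, Nienhaus, Petersen, Stanfield and Wink \cite{BNPSW} and to Wang and Yang \cite{WY}.

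The closest earlier work is \cite{W2}. There Wink proved that $h^{n-1,1}=0$ if $n\geq4$ and $\cR$ is $\frac{n^2-n+2}{2}$-positive. For $n=3$ he assumes $3$-positivity, or $\frac72$-positivity if only primitive forms are considered. Our first theorem improves this in every dimension.

\begin{maintheorem}\label{A}
Let $(M,g)$ be a closed K\"ahler manifold of complex dimension $n\geq3$. If its K\"ahler curvature operator is $(n-1)^2$-positive, then $h^{n-1,1}(M)=0$.
\end{maintheorem}

Theorem \ref{A} fails if $(n-1)^2$ is replaced by any number larger than $n^2-4$, see Example \ref{torus}. So the leading term $n^2$ is optimal.

Wink deduced that $M$ is a real cohomology $\CP^n$ if $\cR$ is $k$-positive, where $k=3$ for $n=3,4$, $k=\frac{17}5$ for $n=5$, and $k=4-\frac2{n-1}$ for $n\geq6$. He also explained how to add a small $\varepsilon_n>0$ to these values when $n\geq4$. He conjectured that $k=n$ suffices \cite[Conjecture B]{W2}. We prove this in all but finitely many dimensions.

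\begin{maintheorem}\label{B}
Let $(M,g)$ be a closed K\"ahler manifold of complex dimension $n\geq4$ and let
\[
k_n=\begin{cases}
\frac{13}{4} & \text{if } n=4,\\[2pt]
n-\frac{9n}{n^2+8} & \text{if } 5\leq n\leq 15,\\[2pt]
n & \text{if } n\geq16.
\end{cases}
\]
If the K\"ahler curvature operator is $k_n$-positive, then $H^*(M,\mathbb R)\cong H^*(\CP^n,\mathbb R)$ as rings.
\end{maintheorem}

For $4\leq n\leq15$ we do not reach the conjectured value, but $k_n>n-\frac32$. Theorem \ref{B} follows from the next result, which improves the bound of \cite{PW} in every bidegree that it covers.

\begin{maintheorem}\label{C}
Let $(M,g)$ be a closed K\"ahler manifold of complex dimension $n$. Let $p,q\geq1$, suppose that $m=p+q$ satisfies $3\leq m\leq n$, and set
\[
l(m,n)=\begin{cases}
\frac98n-\frac9{10} & \text{if } m=3,\\[2pt]
\frac{16n-24}{13} & \text{if } m=4,\\[2pt]
n+\frac{(n-m)(m-4)(m+2)-9m}{m^2+8} & \text{if } 5\leq m\leq15,\\[2pt]
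n+\frac{5m-4}{5m+4}(n-m) & \text{if } m\geq16.
\end{cases}
\]
\begin{enumerate}
\item If $\cR$ is $l(m,n)$-positive, then there are no nonzero primitive harmonic $(p,q)$-forms.
\item If $\cR$ is $l(m,n)$-nonnegative, then all primitive harmonic $(p,q)$-forms are parallel.
\end{enumerate}
\end{maintheorem}

The larger thresholds proposed for general $(p,q)$ in \cite[Conjecture A]{W2} are not reached here.

We now describe the proofs. The curvature term of the Bochner formula has the form $\sum_\alpha\lambda_\alpha B(h_\alpha)$, where $B$ is a nonnegative quadratic form on $\mathfrak u(n)$ and $\{h_\alpha\}$ is an eigenbasis of $\cR$. The number of eigenvalues one may average is the trace of $B$ divided by its largest eigenvalue. Wink's idea in \cite{W1,W2}, modeled on Thorpe's trick \cite{Tho}, is to improve this ratio by adding terms that the Bianchi identity makes invisible to $\cR$. We use it throughout.

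For Theorem \ref{A} we apply it to the Bochner--Kodaira formula, which retains only the $(1,0)$-part of $\nabla\varphi$. The same formula is used with the Calabi operator in \cite{WY}. The change of formula is necessary, since \cite[Example 4.1]{W2} shows that $\frac{n^2-n+2}2$ is optimal for the usual curvature term.

For Theorem \ref{C} no normal form is available, and the difficulty is to modify $B$ while keeping it nonnegative. Instead of estimating $\langle\Ric_L\varphi,\varphi\rangle$, we take an eigenform $\varphi$ of the curvature term $\Ric_L$ and evaluate the eigenvalue equation where a weighted comass of $\varphi$ is attained. The second derivative test then gives both a lower and an upper bound for $B$. The weight is chosen to be concave modulo the Bianchi identity. Ni \cite{Ni} applied the maximum principle to the comass of holomorphic forms on $M$. Our argument for Theorem \ref{C} is instead carried out in a single tangent space.

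\section{Preliminaries}

We identify $T^{1,0}_xM$ with $\C^n$ using a unitary basis. Let $\cH$ be the real vector space of Hermitian $n\times n$ matrices with $|h|^2=\tr h^2$, and let $\one\in\cH$ be the identity matrix. The map $h\mapsto ih$ is an isometry from $\cH$ to $\mathfrak u(n)\cong\Lambda^{1,1}_{\mathbb R}T_xM$.

An algebraic K\"ahler curvature operator is a self-adjoint operator $\cR$ on $\cH$, with orthonormal eigenbasis $\{h_\alpha\}$ and eigenvalues $\lambda_\alpha$, that satisfies the Bianchi identity
\begin{equation}\label{bianchi}
\sum_\alpha\lambda_\alpha(y^*h_\alpha x)(w^*h_\alpha z)=\sum_\alpha\lambda_\alpha(y^*h_\alpha z)(w^*h_\alpha x)
\end{equation}
for all $x,y,z,w\in\C^n$. Its Ricci endomorphism is $\Ric=\sum_\alpha\lambda_\alpha h_\alpha^2$. For a quadratic form $B$ on $\cH$, possibly vector valued, set
\[
\cR[B]=\sum_\alpha\lambda_\alpha B(h_\alpha).
\]
We write $B\equiv B'$ if $\cR[B]=\cR[B']$ for every algebraic K\"ahler curvature operator $\cR$. By \eqref{bianchi} and linearity,
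\begin{equation}\label{swap}
hx\wedge hz\equiv0\qquad\text{and}\qquad\tr(Xh)\tr(X'h)\equiv\tr(XhX'h)
\end{equation}
for all $x,z\in\C^n$ and all complex matrices $X,X'$.

For real $B$, we write $\tr B$ for its trace on $\cH$, and $0\leq B\leq C$ means $0\leq B(h)\leq C|h|^2$ for all $h$. The following lemma is \cite[Lemma 2.5(a)]{W1}.

\begin{lemma}\label{weight}
Let $1\leq k<n^2$. If $0\leq B\leq C$ and $\tr B\geq kC$, then $\cR[B]\geq\frac{\tr B}{k}\Sigma_k$.
\end{lemma}
\begin{proof}
Let $\lambda=\lambda_{\lfloor k\rfloor+1}$. Since $0\leq B(h_\alpha)\leq\frac{\tr B}k$,
\[
\cR[B]=\lambda\tr B+\sum_\alpha(\lambda_\alpha-\lambda)B(h_\alpha)\geq\lambda\tr B+\frac{\tr B}k\sum_{\alpha\leq\lfloor k\rfloor}(\lambda_\alpha-\lambda)=\frac{\tr B}k\Sigma_k.\qedhere
\]
\end{proof}

Let $\varphi$ be a $(p,q)$-form. For matrices $W=(w_1,\dots,w_p)$ and $U=(u_1,\dots,u_q)$ with columns in $\C^n$, write
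\[
\varphi(W,U)=\varphi(w_1,\dots,w_p,\overline{u_1},\dots,\overline{u_q}).
\]
This is holomorphic in $W$ and antiholomorphic in $U$. Each $h\in\cH$ defines two commuting self-adjoint operators on $(p,q)$-forms by
\[
(a(h)\varphi)(W,U)=\tfrac{d}{d\tau}\big|_{0}\varphi(e^{\tau h}W,U),\qquad
(b(h)\varphi)(W,U)=\tfrac{d}{d\tau}\big|_{0}\varphi(W,e^{\tau h}U),
\]
where $\tau$ is real. The first relation in \eqref{swap} gives
\begin{equation}\label{square}
a(h)^2\equiv a(h^2),\qquad b(h)^2\equiv b(h^2).
\end{equation}

The element $ih\in\mathfrak u(n)$ acts on forms by $-i(a(h)-b(h))$. Hence, by \cite[Proposition 1.6]{PW}, harmonic forms satisfy
\begin{equation}\label{bochner}
\int_M|\nabla\varphi|^2+\langle\Ric_L\varphi,\varphi\rangle=0,\qquad\text{where}\quad\Ric_L=\sum_\alpha\lambda_\alpha\bigl(a(h_\alpha)-b(h_\alpha)\bigr)^2.
\end{equation}
The operator $\Ric_L$ is self-adjoint. It preserves primitive forms because $\mathfrak u(n)$ does.

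Let $m=p+q$. By \cite[Proposition 3.2]{PW}, a primitive $(p,q)$-form satisfies
\[
\sum_\alpha|(a(h_\alpha)-b(h_\alpha))\varphi|^2=\bigl(2pq+m(n+1-m)\bigr)|\varphi|^2.
\]
The Fubini--Study operator $\cR_0(h)=h+(\tr h)\one$ satisfies \eqref{bianchi}, and $\cR_0[B]=\tr B+B(\one)$. Since $a(\one)-b(\one)=p-q$, its curvature term on primitive $(p,q)$-forms is the scalar
\begin{equation}\label{casimir}
\Ric_L=m(n+1)-2pq\qquad\text{for }\cR=\cR_0.
\end{equation}

\section{The Lichnerowicz Laplacian on $(p,q)$-forms}

In this section $p\geq q\geq1$, $m=p+q\leq n$, and $\varphi\neq0$ is a primitive $(p,q)$-form on $\C^n$. Fix $c,s>0$ with $c^2+s^2=1$ and put $t=c^2/s^2$.

We use the Pauli matrices
\[
\sigma_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
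\]
If $w=(\cos\theta,\sin\theta)^T$, $u=(\cos\theta,-\sin\theta)^T$, $\gamma=\cos2\theta$ and $\delta=\sin2\theta$, then $u^*w=\gamma$ and
\begin{equation}\label{pauli}
\begin{gathered}
2ww^*=\sigma_0+\delta\sigma_1+\gamma\sigma_3,\qquad
2uu^*=\sigma_0-\delta\sigma_1+\gamma\sigma_3,\\
2wu^*=\gamma\sigma_0-i\delta\sigma_2+\sigma_3.
\end{gathered}
\end{equation}

Let $v_1,v_2\in\C^2$ be the pair $w,u$ with $(\gamma,\delta)=(c,s)$. For $W,U$ of full rank define
\[
Y=(W\otimes v_1,\ U\otimes v_2),\qquad
G=Y^*Y=\begin{pmatrix}W^*W&cW^*U\\cU^*W&U^*U\end{pmatrix},\qquad
\Psi=\sqrt{\det G}.
\]
As $v_1,v_2$ are independent, $\Psi>0$. The quotient $|\varphi|/\Psi$ depends only on the column spaces of $W$ and $U$, so it attains a positive maximum on a product of Grassmannians. This maximum is our weighted comass.

From now on $(W,U)$ is a maximizer, and $P_W,P_U$ are the orthogonal projections onto the column spaces. By the singular value decomposition, we may assume that $W$ and $U$ have orthonormal columns and that $u_i^*w_j=0$ for $i\neq j$, while $u_j^*w_j=\gamma_j\in[0,1]$. Since $m\leq n$, there is an orthogonal decomposition
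\[
\C^n=V_0\oplus V_1\oplus\dots\oplus V_p
\]
in which $V_j$ is a plane containing $w_j,u_j$ for $1\leq j\leq q$, and $V_j=\C w_j$ for $j>q$. In each plane we choose a unitary basis in which $w_j,u_j$ are as in \eqref{pauli}, with $\delta_j=(1-\gamma_j^2)^{1/2}$. Set
\[
x_0=0,\qquad x_j=\delta_j^2\ \ (1\leq j\leq q),\qquad x_j=1\ \ (j>q),\qquad N_j=s^2+c^2x_j.
\]
Note that $x_j\leq N_j$. After reordering, $G^{-1}$ is block diagonal, with blocks
\begin{equation}\label{inverse}
\frac1{N_j}\begin{pmatrix}1&-c\gamma_j\\-c\gamma_j&1\end{pmatrix}\quad(1\leq j\leq q),\qquad 1=\frac1{N_j}\quad(j>q).
\end{equation}

Define block diagonal matrices $M_1,M_2,M_3\in\cH$ as follows. They vanish on $V_0$. On the plane $V_j$,
\begin{equation}\label{M}
M_1=\frac{s\delta_j}{N_j}\sigma_1,\qquad M_2=\frac{cs\gamma_j\delta_j}{N_j}\sigma_2,\qquad M_3=\frac{cx_j}{N_j}\sigma_0.
\end{equation}
On the lines $V_j$ with $j>q$, set $M_1=s$, $M_2=0$ and $M_3=c$.

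The function $L=\log\Psi-\log|\varphi|$ on pairs of matrices has a minimum at $(W,U)$. Its Hessian $H$ at this point is therefore a nonnegative quadratic form. Put $\cN(h)=H(hW,hU)$ and
\begin{equation}\label{defB}
B(h)=\cN(h)+(\tr M_1h)^2+s^{-2}(\tr M_2h)^2+\tr(M_3hM_3h).
\end{equation}
Since $M_3\geq0$, all four terms are nonnegative.

\begin{proposition}\label{rep}
For every algebraic K\"ahler curvature operator $\cR$,
\[
\re\frac{(\Ric_L\varphi)(W,U)}{\varphi(W,U)}=\cR[B].
\]
Moreover,
\begin{equation}\label{trace}
\tr B\geq m(n+1)-\frac{m^2}2+\Bigl(\frac12-s^2\Bigr)(p-q)^2-c^2m.
\end{equation}
\end{proposition}

\begin{proof}
For $h\in\cH$ and small real $\tau$ let
\[
g_\tau=\exp(\tau h-\tau^2h^2),\qquad F(\tau)=\varphi(g_\tau W,g_\tau U),\qquad\psi(\tau)=\Psi(g_\tau W,g_\tau U).
\]
All derivatives below are taken at $0$. By \eqref{square},
\[
\bigl(a(h)+b(h)\bigr)^2-2a(h^2)-2b(h^2)\equiv-\bigl(a(h)-b(h)\bigr)^2.
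\]
Applied to $\varphi$ and evaluated at $(W,U)$, the left side is $F''$. So the first claim is that $-\re(F''/F)\equiv B$.

Since $(W,U)$ is a critical point of $L$, we have $(\log|F|)'=(\log\psi)'$ and $(\log|F|)''=(\log\psi)''-\cN(h)$. Inserting this into $F''/F=(\log F)''+(F'/F)^2$ gives
\begin{equation}\label{second}
-\re\frac{F''}F=\cN(h)+\Bigl(\im\frac{F'}F\Bigr)^2-\frac{\psi''}\psi.
\end{equation}

We first compute the last term. Let $\Pi=YG^{-1}Y^*$ and $\tilde h=h\otimes\sigma_0$. As $g_\tau^*g_\tau=\one+2\tau h+O(\tau^3)$, we have $\psi^2=\det(G+2\tau Y^*\tilde hY)+O(\tau^3)$. Therefore
\[
\frac{\psi''}\psi=(\tr\Pi\tilde h)^2-2\tr(\Pi\tilde h\Pi\tilde h).
\]
By \eqref{inverse}, the restriction of $\Pi$ to $V_j\otimes\C^2$ for $1\leq j\leq q$ is
\[
\frac1{N_j}\Bigl(w_jw_j^*\otimes v_1v_1^*+u_ju_j^*\otimes v_2v_2^*-c\gamma_j\bigl(w_ju_j^*\otimes v_1v_2^*+u_jw_j^*\otimes v_2v_1^*\bigr)\Bigr).
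\]
For $j>q$ it is $w_jw_j^*\otimes v_1v_1^*$, and for $j=0$ it is zero. Expanding both tensor factors by \eqref{pauli} yields $\Pi=\frac12\sum_{k=0}^3M_k\otimes\sigma_k$, with $M_1,M_2,M_3$ as defined above and some $M_0\in\cH$. By \eqref{swap},
\begin{equation}\label{concave}
\begin{aligned}
-\frac{\psi''}\psi&=\sum_{k=0}^3\tr(M_khM_kh)-(\tr M_0h)^2\\
&\equiv(\tr M_1h)^2+(\tr M_2h)^2+\tr(M_3hM_3h).
\end{aligned}
\end{equation}

Next consider the family $(W+\zeta hW,\,U+\bar\zeta hU)$ with $\zeta\in\C$. Along it $\varphi$ is holomorphic in $\zeta$. Thus $\partial_\zeta L=0$ gives
\[
\frac{F'}F=\partial_\zeta\log\varphi=\partial_\zeta\log\det G=\tr\left(G^{-1}\begin{pmatrix}W^*hW&0\\2cU^*hW&U^*hU\end{pmatrix}\right).
\]
The diagonal blocks contribute real numbers. By \eqref{inverse} and \eqref{pauli},
\[
\im\frac{F'}F=-\sum_{j=1}^q\frac{2c^2\gamma_j}{N_j}\im(u_j^*hw_j)=\frac cs\tr M_2h.
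\]
Since $1+c^2/s^2=s^{-2}$, this identity together with \eqref{second} and \eqref{concave} shows $-\re(F''/F)\equiv B$.

Finally, take $\cR=\cR_0$. By \eqref{casimir}, $\tr B+B(\one)=m(n+1)-2pq$. Scale invariance of $L$ gives $\cN(\one)=0$, so
\[
B(\one)=s^2(p-q)^2+\tr M_3^2\leq s^2(p-q)^2+c^2m.
\]
Now \eqref{trace} follows from $2pq=\frac12(m^2-(p-q)^2)$.
\end{proof}

The complex structure of the Grassmannians also bounds $\cN$ from above. For $x\in[0,1]$ and $N=s^2+c^2x$ define
\[
\beta_1(x)=\frac{2(1-x)}N+\frac{c^2x^2+ms^2x}{N^2},\qquad
\beta_2(x)=\frac2N+\frac{c^2x^2-4c^2x+mc^2x(1-x)}{N^2}.
\]

\begin{proposition}\label{upper}
If $\beta_1\leq C$ and $\beta_2\leq C$ on $[0,1]$, then $0\leq B\leq C$.
\end{proposition}

\begin{proof}
Let $X=(\one-P_W)hW$ and $X'=(\one-P_U)hU$. The nonnegative form $H$ vanishes on directions that do not move the column spaces, so these directions lie in its kernel. Hence $\cN(h)=H(X,X')$. Along the family $(W+\zeta X,\,U+\bar\zeta X')$ the function $\log|\varphi|$ is harmonic, and therefore
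\[
\cN(h)\leq H(X,X')+H(iX,-iX')=4\partial_\zeta\partial_{\bar\zeta}L=2\partial_\zeta\partial_{\bar\zeta}\log\det G.
\]
Put $E=U^*X+X'^*W$. Since $W^*X=0$ and $U^*X'=0$, at $\zeta=0$ we have
\[
\partial_\zeta G=\begin{pmatrix}0&0\\cE&0\end{pmatrix},\qquad
\partial_{\bar\zeta}G=(\partial_\zeta G)^*,\qquad
\partial_\zeta\partial_{\bar\zeta}G=\begin{pmatrix}X^*X&0\\0&X'^*X'\end{pmatrix}.
\]
By \eqref{inverse}, the two diagonal blocks of $G^{-1}$ are diagonal matrices with entries $1/N_j$. Thus
\[
\tr(G^{-1}\partial_\zeta G\,G^{-1}\partial_{\bar\zeta}G)=c^2\sum_{i,j}\frac{|E_{ij}|^2}{N_iN_j}.
\]
We keep only the terms with $i=j$. If $h_{ij}\colon V_j\to V_i$ denote the blocks of $h$, then in Hilbert--Schmidt norms
\begin{equation}\label{levi}
\cN(h)\leq\sum_{i,j=0}^p\frac2{N_j}\sum_{P\in\{P_W,P_U\}}|(\one-P)h_{ij}P|^2-\sum_{j=1}^q\frac{2c^2}{N_j^2}|E_{jj}|^2.
\end{equation}

On the planes write $h_{jj}=\sum_{k=0}^3y_{jk}\sigma_k$, so that $|h_{jj}|^2=\sum_k2y_{jk}^2$. Each of $\tr M_1h$ and $\tr M_2h$ is a sum of $m$ terms if every plane is counted twice. By Cauchy--Schwarz,
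\begin{equation}\label{CS}
\begin{aligned}
(\tr M_1h)^2&\leq\sum_{j=1}^q\frac{ms^2x_j}{N_j^2}\,2y_{j1}^2+\sum_{j>q}ms^2h_{jj}^2,\\
s^{-2}(\tr M_2h)^2&\leq\sum_{j=1}^q\frac{mc^2x_j(1-x_j)}{N_j^2}\,2y_{j2}^2.
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{M3}
\tr(M_3hM_3h)=c^2\sum_{i,j}\frac{x_ix_j}{N_iN_j}|h_{ij}|^2.
\end{equation}
We add \eqref{levi}, \eqref{CS} and \eqref{M3} and estimate block by block, using
\begin{equation}\label{easy}
\frac{2+c^2x}{s^2+c^2x}\leq\frac2{s^2}=\beta_1(0)\leq C.
\end{equation}

\emph{Off-diagonal blocks.} Let $i\neq j$ and $x_i\leq x_j$. Since $h_{ji}=h_{ij}^*$, the blocks $h_{ij}$ and $h_{ji}$ together contribute to \eqref{levi} at most
\[
\frac2{N_i}\sum_P\bigl(|(\one-P)h_{ij}P|^2+|Ph_{ij}(\one-P)|^2\bigr)\leq\frac4{N_i}|h_{ij}|^2.
\]
They contribute at most $\frac{2c^2x_i}{N_i}|h_{ij}|^2$ to \eqref{M3}. By \eqref{easy}, the total is at most $C(|h_{ij}|^2+|h_{ji}|^2)$.

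\emph{Diagonal blocks with $j=0$ or $j>q$.} The block $h_{00}$ contributes nothing. For $j>q$ the contribution is $(ms^2+c^2)h_{jj}^2=\beta_1(1)h_{jj}^2$.

\emph{Diagonal blocks on the planes.} We drop the index $j$ from $x,N,y_k,w,u,\gamma,\delta$. By \eqref{pauli},
\begin{gather*}
\sum_P|(\one-P)h_{jj}P|^2=2\bigl((1-x)y_1^2+y_2^2+xy_3^2\bigr),\\
E_{jj}=2u^*hw-\gamma(w^*hw+u^*hu)=2xy_3-2i\delta y_2.
\end{gather*}
In particular $|E_{jj}|^2\geq4xy_2^2$. The total contribution is thus at most
\[
\beta_1(x)\,2y_1^2+\beta_2(x)\,2y_2^2+\Bigl(\frac{2x}N+\frac{c^2x^2}{N^2}\Bigr)(2y_0^2+2y_3^2).
\]
Since $x\leq N$, the last coefficient is at most $(2+c^2x)/N$, and \eqref{easy} applies.
\end{proof}

It remains to choose $t$.

\begin{theorem}\label{algebraic}
Let $3\leq m\leq n$. There are a value of $t$ and a constant $C>0$, both depending only on $m$, such that $0\leq B\leq C$ and $\tr B\geq l(m,n)\,C$.
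\end{theorem}

\begin{proof}
In terms of $z=s^2/N$,
\begin{align*}
c^2\beta_1&=-1+(m+2t)z-(m-1)z^2,\\
s^2\beta_2&=2+(m-6)(1-z)-\Bigl(m-4+\frac{m-1}t\Bigr)(1-z)^2.
\end{align*}
Maximizing the first quadratic gives
\begin{equation}\label{beta1}
\beta_1\leq\frac{1+t}t\left(\frac{(m+2t)^2}{4(m-1)}-1\right).
\end{equation}
Furthermore,
\[
N^2(\beta_1-\beta_2)=x\bigl((m-2)s^2-(m-4)c^2+(m-2)c^2x\bigr),
\]
so $\beta_2\leq\beta_1$ whenever $t\leq1$. We make the following choices.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
m&t&C&\text{lower bound for }\tr B\\\hline
3&\frac14&\frac83&3n-\frac{12}5\\
4&\frac12&\frac{13}4&4n-6\\
5\leq m\leq15&1&\frac{m^2+8}{2(m-1)}&\frac m2(2n+1-m)\\
m\geq16&\frac32&\frac m2+\frac25&m\bigl(n+\frac25-\frac m2\bigr)
\end{array}
\]
The last column follows from \eqref{trace} and $0\leq p-q\leq m-2$. Dividing it by $C$ gives $l(m,n)$.

By Proposition \ref{upper}, it remains to check $\beta_1,\beta_2\leq C$. The right side of \eqref{beta1} is $\frac{85}{32}<\frac83$ in the first row, and it equals $C$ in the second and third rows. This settles these rows. In the last row, maximizing the two quadratics gives
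\[
\beta_1\leq\frac5{12}\Bigl(m+3+\frac{16}{m-1}\Bigr),\qquad\beta_2\leq5+\frac{15(m-6)^2}{8(5m-14)}.
\]
The first bound is at most $\frac m2+\frac25$ if $(5m-51)(m-1)\geq400$. The second is at most $\frac m2+\frac25$ if $25m(m-12)\geq124$. Both conditions hold for $m\geq16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By conjugation we may assume $p\geq q$. Fix a point of $M$. Let $\nu$ be the smallest eigenvalue of $\Ric_L$ on primitive $(p,q)$-forms at this point, and let $\varphi$ be an eigenform for $\nu$. Proposition \ref{rep}, Theorem \ref{algebraic} and Lemma \ref{weight} give
\[
\nu=\cR[B]\geq\frac{\tr B}{l}\,\Sigma_l,\qquad l=l(m,n),
\]
where $\tr B>0$. So $\Ric_L$ is positive definite on primitive $(p,q)$-forms in case (a), and nonnegative in case (b). Both claims now follow from \eqref{bochner}.
\end{proof}

\section{The Bochner--Kodaira formula on $(n-1,1)$-forms}

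Write $\nabla=\nabla^{1,0}+\nabla^{0,1}$. For every $(p,q)$-form, integration by parts and the Ricci identity give
\[
\int_M|\nabla^{0,1}\varphi|^2-|\nabla^{1,0}\varphi|^2=\int_M\bigl\langle(a(\Ric)-b(\Ric))\varphi,\varphi\bigr\rangle.
\]
Combining this with \eqref{bochner} and \eqref{square} yields the Bochner--Kodaira formula for harmonic forms,
\begin{equation}\label{BK}
\int_M|\nabla^{1,0}\varphi|^2+\cR[Q_\varphi]=0,\qquad
Q_\varphi(h)=\langle a(h^2)\varphi,\varphi\rangle-\langle a(h)\varphi,b(h)\varphi\rangle.
\end{equation}

\begin{proposition}\label{top}
For every primitive $(n-1,1)$-form $\varphi$ with $|\varphi|=1$ there is a quadratic form $B\equiv Q_\varphi$ with $0\leq B\leq1$ and $\tr B\geq(n-1)^2$.
\end{proposition}

\begin{proof}
Let $Z_1,\dots,Z_n$ be a unitary basis with dual basis $Z^1,\dots,Z^n$, and let $\Omega=Z^1\wedge\dots\wedge Z^n$. Identify $\sum S_{ij}\,\iota_{Z_i}\Omega\wedge\overline{Z^j}$ with the matrix $S$. Primitive forms correspond to symmetric matrices. By \cite[Lemma 3.1]{W2}, after a unitary change of basis and multiplication by a unit scalar, $\varphi$ corresponds to $S=\diag(\rho_1,\dots,\rho_n)$ with $\rho_i\geq0$ and $\sum\rho_i^2=1$.

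We have $a(h)S=(\tr h)S-hS$ and $b(h)S=S\bar h$. Thus
\[
Q_\varphi(h)=|h|^2-\tr(S^2h^2)-\tr h\,\tr(S^2h)+\tr(ShS\bar h).
\]
By \eqref{swap}, $Q_\varphi$ is equivalent to
\[
B(h)=|h|^2-2\tr(S^2h^2)+\tr(ShS\bar h)+\tr(ShSh)-(\tr Sh)^2.
\]
In terms of the entries of $h$,
\begin{align*}
B(h)={}&\sum_ih_{ii}^2-\Bigl(\sum_i\rho_ih_{ii}\Bigr)^2\\
&+2\sum_{i<j}\Bigl[\bigl(1-(\rho_i-\rho_j)^2\bigr)(\re h_{ij})^2+\bigl(1-\rho_i^2-\rho_j^2\bigr)(\im h_{ij})^2\Bigr].
\end{align*}
On diagonal matrices, $B$ is given by an orthogonal projection of rank $n-1$. The remaining eigenvalues are $1-(\rho_i-\rho_j)^2$ and $1-\rho_i^2-\rho_j^2$, and they lie in $[0,1]$. Their sum is $n(n-1)-2(n-1)+2\sum_{i<j}\rho_i\rho_j$. Hence
\[
\tr B=(n-1)^2+2\sum_{i<j}\rho_i\rho_j\geq(n-1)^2.\qedhere
\]
\end{proof}

We also need $h^{n-2,0}=0$. Bochner's theorem gives this for $n(n-2)$-positive operators, which falls short by one eigenvalue. We use Ni's comass argument \cite{Ni} instead, and include the proof.

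\begin{proposition}\label{holomorphic}
Let $1\leq p<n$. If $\cR$ is $(n^2-(n-p)^2)$-positive, then $h^{p,0}(M)=0$.
\end{proposition}

\begin{proof}
Suppose that $\eta\neq0$ is a holomorphic $p$-form. Maximize $|\eta(Z_1,\dots,Z_p)|$ over all points and all unitary $p$-frames. At a maximum, choose holomorphic normal coordinates with $\partial_i=Z_i$ for $i\leq p$. Then
\[
\log|\eta(\partial_1,\dots,\partial_p)|^2-\log\det(g_{i\bar j})_{i,j\leq p}
\]
has a local maximum, and its first term is pluriharmonic. Applying $\partial_k\partial_{\bar k}$ gives $\sum_{i\leq p}K_{ik}\leq0$ for every $k$, where
\[
K_{ik}=\sum_\alpha\lambda_\alpha(h_\alpha)_{ii}(h_\alpha)_{kk}=\sum_\alpha\lambda_\alpha|(h_\alpha)_{ik}|^2
\]
is the bisectional curvature. The form $B(h)=|h|^2-\sum_{i,k>p}|h_{ik}|^2$ therefore satisfies
\[
\cR[B]=\sum_{i,k\leq p}K_{ik}+2\sum_{i\leq p<k}K_{ik}\leq0.
\]
As $0\leq B\leq1$ and $\tr B=n^2-(n-p)^2$, this contradicts Lemma \ref{weight}.
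\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\varphi$ be a primitive harmonic $(n-1,1)$-form. By Proposition \ref{top} and Lemma \ref{weight}, $\cR[Q_\varphi]>0$ wherever $\varphi\neq0$. So \eqref{BK} forces $\varphi=0$. The Lefschetz decomposition now gives $h^{n-1,1}=h^{n-2,0}$. This number vanishes by Proposition \ref{holomorphic}, because $(n-1)^2\leq n^2-4$ for $n\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By the Lefschetz decomposition, it suffices to show that primitive harmonic $(p,q)$-forms vanish for $1\leq m=p+q\leq n$. The cohomology ring is then generated by the K\"ahler class.

Since $k_n\leq n$, the operator $\cR$ is $n$-positive. For a unit vector $v$, the form $h\mapsto|hv|^2$ lies between $0$ and $1$ and has trace $n$. Hence $\Ric>0$ by Lemma \ref{weight}, and Bochner's theorem \cite{Boc} covers the case $pq=0$. Primitive harmonic $(1,1)$-forms vanish under $n$-positivity by \cite[Theorem B]{PW}. It remains to consider $p,q\geq1$ and $m\geq3$.

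Let $n\geq5$. By Theorem \ref{C}, it suffices to check $l(m,n)\geq k_n$.

For $m=3,4$ we have $l(m,n)\geq n$ if $n\geq8$, and $l(m,n)\geq n-1\geq k_n$ if $5\leq n\leq7$. For $m\geq16$ we have $l(m,n)\geq n$.

Now let $5\leq m\leq15$. If $n\geq16$, then $(n-m)(m-4)\geq(16-m)(m-4)\geq11$, so $l(m,n)\geq n$. If $n\leq15$, then
\[
l(m,n)-k_n=\frac{n-m}{m^2+8}\left((m-4)(m+2)-\frac{9(mn-8)}{n^2+8}\right).
\]
For $m\geq6$ the bracket is at least $16-9$. For $m=5$ it is positive because $7n^2-45n+128>0$.

Finally, let $n=4$. Then $l(3,4)=\frac{18}5>\frac{13}4$, and Theorem \ref{A} covers the bidegrees $(3,1)$ and $(1,3)$. In bidegree $(2,2)$ take $t=\frac12$ and $C=\frac{13}4$ as in Theorem \ref{algebraic}. Since $p=q$, \eqref{trace} gives $\tr B\geq\frac{32}3>\frac{13}4C$. The proof of Theorem \ref{C} thus applies with $l=\frac{13}4$.
\end{proof}

\section{Examples}

\begin{example}\label{torus}
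Let $M$ be the product of $\CP^2$, with the Fubini--Study metric, and a flat complex torus of dimension $n-2$. The K\"ahler curvature operator has four positive eigenvalues and a kernel of dimension $n^2-4$. So it is $k$-positive for every $k>n^2-4$. The product of the K\"ahler class of $\CP^2$ with the holomorphic volume form of the torus is a nonzero class of type $(n-1,1)$. The best possible constant in Theorem \ref{A} therefore lies between $(n-1)^2$ and $n^2-4$.

In the same way, the product of $\CP^{n-p}$ with a flat torus of dimension $p$ shows that Proposition \ref{holomorphic} is sharp.
\end{example}

\begin{example}
By \cite[Corollary 2.4 and Example 4.1]{W2} with $p=q=1$, for every $k>n$ there is a $k$-nonnegative algebraic K\"ahler curvature operator for which $\Ric_L$ has a negative eigenvalue on primitive $(1,1)$-forms. Thus, for $n\geq16$, the value $k_n=n$ in Theorem \ref{B} is the largest one obtainable from pointwise positivity of $\Ric_L$.
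\end{example}

\end{document}
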